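\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Intersections of Cantor sets and summable power series]{On the intersection of Cantor sets\\ and absolutely summable power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alibabaei proved that if one digit is forbidden from each of two Cantor sets in base $b\ge7$, then the random matrices that determine the dimension of their translated intersection are degenerate or Kernel-expandable. In the second case the dimension is the sum of a Neumann series. His proof is computer-assisted.

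We give a short proof by hand. The Neumann series is summed in $\ell^1$ instead of $\ell^\infty$, and its convergence then follows from the triangle inequality. The single function $\phi(x)=x/2$ serves for every base and every position of the forbidden digits. It also serves whenever fewer than one fifth of the digits are forbidden.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The subject of this paper is the dimension of the set in which one Cantor set meets a random translate of another. We first recall how the question leads to random matrices. The results are stated in the next subsection.

Fix an integer $b\ge2$ and two subsets $D_1,D_2$ of $I=\{0,1,\dots,b-1\}$. Let $K_j\subset\mathbb T=\mathbb R/\mathbb Z$ be the set of points with a base $b$ expansion whose digits all lie in $D_j$. Define
\begin{equation}\label{eq:matrices}
R(m)=\#\big((D_1+m)\cap D_2\big)\quad(m\in\mathbb Z),\qquad
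A_i=\begin{pmatrix}R(i)&R(i-b)\\ R(i+1)&R(i+1-b)\end{pmatrix}\quad(i\in I).
\end{equation}
Let $\mu$ be a probability measure on $\mathbb T$ that is invariant and ergodic under multiplication by $b$, and write $t=\sum_{n\ge1}t_nb^{-n}$. By Furstenberg and Kesten \cite{FK}, the \textbf{Lyapunov exponent}
\[
\lambda=\lim_{n\to\infty}\frac1n\log\norm{A_{t_n}\cdots A_{t_1}}
\]
exists and is constant $\mu$-almost everywhere. After Hawkes \cite{H} had treated the middle-third Cantor set, Kenyon and Peres found the general formula.

\begin{theorem}[{\cite[Theorem 1.2]{KP}}]\label{thm:KP}
Let $\mu$ be Lebesgue measure, and suppose that no product of the matrices $A_i$ is zero. Then $\dim_{\mathrm H}\big((K_1+t)\cap K_2\big)=\lambda/\log b$ for almost every $t$.
\end{theorem}

Put $\pi_i=\mu(t_1=i)$. A digit $i$ is \textbf{valid} if $\pi_i>0$, and all sums and maxima over $i$ run over the valid digits. We call $\mu$ a \textbf{product measure} if it makes the digits independent, as Lebesgue measure does.

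Let $v(x)=\big(\frac{1+x}2,\frac{1-x}2\big)$ for $x\in[-1,1]$. To a non-negative matrix $A_i=\left(\begin{smallmatrix}p&q\\ r&s\end{smallmatrix}\right)$ attach the numbers
\[
\begin{pmatrix}\alpha_i&\beta_i\\ \gamma_i&\delta_i\end{pmatrix}
=\begin{pmatrix}p-q-r+s&p-q+r-s\\ p+q-r-s&p+q+r+s\end{pmatrix}.
\]
If $A_i$ has no zero row, then
\begin{equation}\label{eq:cocycle}
v(x)A_i=e^{g_i(x)}\,v(f_i(x)),\quad\text{where}\quad
f_i(x)=\frac{\alpha_ix+\beta_i}{\gamma_ix+\delta_i},\quad
g_i(x)=\log\frac{\gamma_ix+\delta_i}2 .
\end{equation}
Thus $f_i$ maps $[-1,1]$ into itself, and $g_i(x)=\log\norm{v(x)A_i}_1$.

\begin{definition}[\cite{A1}]
The pair $(D_1,D_2)$, or the family $\{A_i\}$, is \textbf{degenerate} if $A_i$ has rank one for some valid $i$. It is \textbf{Kernel-expandable} with respect to $\mu$ if there is a continuous $\phi:[-1,1]\to(-1,1)$ with the following property. For each valid $j$ there is a bounded real sequence $(c_n)_{n\ge0}$ such that
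\[
g_j=c_0+\sum_{n\ge1}c_n\psi_n,\qquad\text{where}\quad
\psi_n=\phi^n-\sum_i\pi_i\,(\phi\circ f_i)^n .
\]
\end{definition}

Kenyon and Peres computed $\lambda$ in degenerate examples. For positive matrices there are the determinant method of Pollicott \cite{P}, the infinite transfer matrix of Bai \cite{B}, and the interpolation scheme of Bandtlow and Slipantschuk \cite{BS}. The matrices $A_0$ and $A_{b-1}$ in \eqref{eq:matrices}, however, always have a zero entry.

The work closest to ours is that of Alibabaei \cite{A1}. He introduced Kernel-expansion, the infinite matrix $T$ used below, and the Neumann series for $\lambda$. He bounds $T$ on $\ell^\infty$, through an explicit formula for its entries, under a list of inequalities on a M\"obius map $\phi$. For one forbidden digit he tabulates the matrices in six cases. He then verifies the inequalities by validated numerics, with one $\phi$ for $b\ge22$ and with parameters found separately for each pair when $7\le b\le21$.

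He later extended the method to non-negative matrices that can be conjugated to positive ones, with applications to middle-$n$th and thick Cantor sets \cite{A2}.\footnote{I have not consulted the text of \cite{A2}. The description rests on my recollection of its abstract and on the references to it in \cite{A3}.} A further extension covers uniformly hyperbolic Markov products \cite{A3}. There one passes to charts in which the matrices are positive, obtains convergence from a contracting operator on measures, and controls truncation by integral representations of $T$.

\subsection{Main results with examples}

Our aim is a simple proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.9]{A1}}]\label{thm:main}
Let $b\ge7$, let $\mu$ be Lebesgue measure, and let $D_1=I\setminus\{\tau\}$ and $D_2=I\setminus\{u\}$ with $\tau,u\in I$. If $\tau\notin\{0,b-1\}$ and $\tau+u=b-1$, then $(D_1,D_2)$ is Kernel-expandable. In all other cases it is degenerate.
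\end{theorem}

The first assertion is contained in the case $k=1$ of the next theorem, in which the positions of the forbidden digits play no role.

\begin{theorem}\label{thm:thick}
Suppose that each of $D_1,D_2$ omits at most $k$ digits, and that $2b>9k+2$. Then $(D_1,D_2)$ is Kernel-expandable with respect to every $\mu$, with $\phi(x)=x/2$. Moreover,
\[
\dim_{\mathrm H}\big((K_1+t)\cap K_2\big)=\frac1{\log b}\sum_{n=0}^\infty(T^na)_0
\qquad\text{for Lebesgue almost every }t .
\]
Here $a$ is the sequence of Taylor coefficients at $w=0$ of $\frac1b\sum_ig_i(2w)$. Column $0$ of the infinite matrix $T$ is zero, and column $n\ge1$ lists the Taylor coefficients of $\frac1b\sum_i\big(\frac12f_i(2w)\big)^n$.
\end{theorem}

For $k=1$ the hypothesis reads $b\ge6$, and Remark \ref{rem:five} adds $b=5$. The hypothesis also holds whenever $\#D_1,\#D_2>\frac45b$, because we may then take $k$ with $b\ge5k+1$. So \cite[Conjecture 1.12]{A1} holds with $r=4/5$. In view of \cite{A2}, we claim no priority for these extensions of the range.

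The idea is to estimate the columns of $T$ instead of its rows. Column $n$ is an average of $n$th powers, and the $\ell^1$ norm of a power series is submultiplicative. Hence $\norm T<1$ on $\ell^1$ as soon as each of the series $\frac12f_i(2w)$ has norm less than $1$. This use of $\ell^1$ for composition operators is standard elsewhere, for instance in Lanford's work on renormalization \cite{L}. In the present problem it removes the search for $\phi$, the table of matrices and the numerics. It also requires no conjugation to positive matrices, no stationary measure and no complex integration.

Theorem \ref{thm:main} is proved in \S\ref{ss:method} and \S\ref{ss:digits}. The other two subsections are not needed for it. They deduce from the same estimate the general criterion \cite[Theorem 3.2]{A1} and the $O\big((\log(1/\varepsilon))^3\big)$ bound on the cost of computing $\lambda$. The formula for $\lambda$ in that criterion needs a hypothesis on $\mu$; see Remark \ref{rem:product}.

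\begin{example}
For the middle-seventh Cantor set, $b=7$ and $D_1=D_2=I\setminus\{3\}$. The series $\frac12f_i(2w)$, for $i=0,\dots,6$, are
\[
\frac{6w+9}{4w+22},\quad\frac{w+1}5,\quad\frac w5,\quad-\frac w5,\quad\frac w5,\quad\frac{w-1}5,\quad\frac{6w-9}{-4w+22}.
\]
Each has $\ell^1$ norm at most $15/18$, so $\norm T\le5/6$. The sequence $a$ consists of the Taylor coefficients of $\frac57\log5+\frac17\log\big(\frac{121}4-w^2\big)$.
\end{example}

\section{Neumann series in $\ell^1$}

\subsection{The method}\label{ss:method}

Let $\W$ be the Banach space of real power series $H(w)=\sum_{n\ge0}c_nw^n$ with $\norm H=\sum_n|c_n|<\infty$. We identify it with $\ell^1$ and write $(H)_0=c_0$. Its elements converge uniformly on $[-1,1]$. The triangle inequality and the geometric series give
\begin{equation}\label{eq:algebra}
\norm{GH}\le\norm G\,\norm H,\qquad
\Big\lVert\frac1{y+zw}\Big\rVert=\frac1{y-|z|}\quad\text{for }y>|z| .
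\end{equation}

\begin{proposition}\label{prop:core}
Let $\{A_i\}$ be non-negative $2\times2$ matrices, with no zero row when $i$ is valid. Let $\phi:[-1,1]\to(-1,1)$ be continuous, and let $0<\kappa<1$. Suppose that for each valid $i$ there are $F_i,G_i\in\W$ with
\[
\phi\circ f_i=F_i\circ\phi,\qquad g_i=G_i\circ\phi,\qquad\norm{F_i}\le\kappa .
\]
Put $a=\sum_i\pi_iG_i$, and define $T$ on $\W$ by $T(1)=0$ and $T(w^n)=\sum_i\pi_iF_i^{\,n}$ for $n\ge1$. Then $\{A_i\}$ is Kernel-expandable with respect to $\mu$. If $\mu$ is a product measure, then
\begin{equation}\label{eq:series}
\lambda=\sum_{n=0}^\infty(T^na)_0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:algebra},
\begin{equation}\label{eq:columns}
\norm{T(w^n)}\le\kappa^n\quad(n\ge1),\qquad\text{and therefore}\qquad\norm T\le\kappa<1 .
\end{equation}
Given $G\in\W$, let $H=\sum_{n\ge0}T^nG\in\W$, and let $(c_n)$ be the coefficients of $H$. Then $G=H-TH$. Substituting $w=\phi(x)$ gives
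\begin{equation}\label{eq:expansion}
G\circ\phi=c_0+\sum_{n\ge1}c_n\psi_n .
\end{equation}
The sequence $(c_n)$ is summable, hence bounded. Taking $G=G_j$ proves Kernel-expandability.

Now take $G=a$, so that $c_0$ is the right side of \eqref{eq:series}. Write $g=\sum_i\pi_ig_i$, $h=H\circ\phi$ and $Ph=\sum_i\pi_i\,h\circ f_i$. Then \eqref{eq:expansion} says that $g=c_0+h-Ph$. If the digits are independent, iterating \eqref{eq:cocycle} gives
\[
\int\frac1n\log\norm{v(0)A_{t_n}\cdots A_{t_1}}_1\,d\mu(t)
=\frac1n\sum_{j=0}^{n-1}P^jg(0)
=c_0+\frac{h(0)-P^nh(0)}n .
\]
The right side tends to $c_0$, since $h$ is bounded. For a non-negative matrix $M$, the number $\norm{v(0)M}_1$ is half the sum of its entries. So the integrand tends to $\lambda$ almost everywhere. It is bounded in absolute value by $\max_i\sup|g_i|$, and hence $\lambda=c_0$.
\end{proof}

\subsection{The Neumann Admissibility Condition}\label{ss:NAC}

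Let $\phi(x)=\frac{Ax+B}{Cx+D}$ be a M\"obius transformation that maps $[-1,1]$ into $(-1,1)$. For a valid $i$, write $\phi\circ f_i\circ\phi^{-1}(w)=\frac{p_1w+p_2}{q_1w+q_2}$, with coefficients obtained by multiplying the corresponding matrices. Put
\[
\xi_i=\frac{p_2}{q_2},\quad
\zeta_i=\frac{p_2}{q_2}-\frac{p_1}{q_1},\quad
\eta_i=-\frac{q_1}{q_2},\quad
\theta=\frac CA,\quad
\theta_i=\frac{C\delta_i-D\gamma_i}{A\delta_i-B\gamma_i},
\]
and $m_i=\max\{|\xi_i|,|\zeta_i|\}$. The \textbf{Neumann Admissibility Condition} of \cite{A1} asks that, for every valid $i$, these numbers be defined and satisfy
\begin{equation}\label{eq:NAC}
m_i+|\eta_i|<1,\qquad|\theta|<1,\qquad|\theta_i|<1,
\end{equation}
together with $|\xi_i|<\frac12$ and $m_i|\eta_i|<(1-m_i)^2$. The last two inequalities turn out to be unnecessary.

\begin{theorem}[{cf.\ \cite[Theorem 3.2]{A1}}]\label{thm:NAC}
Let $\{A_i\}$ be non-zero, non-negative $2\times2$ matrices, and suppose that $\phi$ satisfies \eqref{eq:NAC}. Then $\{A_i\}$ is Kernel-expandable with respect to $\mu$. If $\mu$ is a product measure, then \eqref{eq:series} holds with
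\[
a_0=\sum_i\pi_i\log\frac{A\delta_i-B\gamma_i}{2A},\qquad
a_n=\frac1n\Big(\theta^n-\sum_i\pi_i\theta_i^n\Big)\quad(n\ge1).
\]
The matrix $T=(b_{k,n})$ is bounded on $\ell^\infty$. Its entries are $b_{k,0}=0$ and, for $k,n\ge1$,
\[
b_{0,n}=\sum_i\pi_i\xi_i^n,\qquad
b_{k,n}=\sum_i\pi_i\,\eta_i^k\sum_{\ell=1}^{\min\{k,n\}}\binom n\ell\binom{k-1}{\ell-1}\xi_i^{\,n-\ell}\zeta_i^{\,\ell}.
\]
\end{theorem}

\begin{proof}
In the coordinate $w=\phi(x)$ we have
\[
\frac{\gamma_ix+\delta_i}2=\frac{A\delta_i-B\gamma_i}{2A}\cdot\frac{1-\theta_iw}{1-\theta w}.
\]
By \eqref{eq:NAC} the last factor is positive on $[-1,1]$. The constant factor is positive too, as one sees by putting $x=0$. So $A_i$ has no zero row, and the logarithm of the right side is a series $G_i\in\W$. Averaging these series gives the stated $a_n$.

Next, $F_i=\phi\circ f_i\circ\phi^{-1}$ satisfies
\[
F_i(w)=\xi_i+\zeta_i\,\frac{\eta_iw}{1-\eta_iw},\qquad
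\norm{F_i}\le\frac{m_i}{1-|\eta_i|}<1 .
\]
Thus Proposition \ref{prop:core} applies. The entries of $T$ come from the binomial theorem and the expansion $\big(\frac z{1-z}\big)^\ell=\sum_{k\ge\ell}\binom{k-1}{\ell-1}z^k$. Finally, \eqref{eq:columns} gives $\sum_{k,n}|b_{k,n}|<\infty$, so $T$ is bounded on $\ell^\infty$.
\end{proof}

\begin{remark}\label{rem:product}
In \cite[Theorem 3.2]{A1}, formula \eqref{eq:series} is stated for every ergodic $\mu$. It cannot hold in that generality, because $T$ and $a$ depend on $\mu$ only through the numbers $\pi_i$. Take
\[
b=2,\qquad A_0=\begin{pmatrix}3&0\\2&0\end{pmatrix},\qquad A_1=\begin{pmatrix}0&2\\0&3\end{pmatrix},\qquad\phi(x)=\frac x3 .
\]
Then $|\xi_i|=\frac13$, $\zeta_i=\theta=0$ and $|\eta_i|=|\theta_i|=\frac35$, so the full admissibility condition holds. A product of these matrices gains a factor $3$ for each pair of equal consecutive digits, and a factor $2$ for each unequal pair. Hence $\lambda=\frac12\log6$ for Lebesgue measure, while $\lambda=\log2$ for the invariant measure on $\{\frac13,\frac23\}$. Both measures have $\pi_0=\pi_1=\frac12$. Theorem \ref{thm:main} concerns Lebesgue measure and is not affected.
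\end{remark}

\subsection{Kernel-expandability of digit sets}\label{ss:digits}

We need only the following rough information about the matrices \eqref{eq:matrices}.

\begin{lemma}\label{lem:counting}
Suppose that each of $D_1,D_2$ omits at most $k$ digits. Then, for every $i\in I$:
\begin{enumerate}
\item the two row sums of $A_i$ are at least $b-2k$ and differ by at most $k$;
\item the two entries in each column of $A_i$ differ by at most $k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le m\le b$, the sum $R(m)+R(m-b)$ counts the $d\in D_1$ for which $d+m$, reduced modulo $b$, lies in $D_2$. It therefore lies between $\#D_1-k$ and $\#D_1$. This proves (1).

The set $D_1$ is a union of at most $k+1$ disjoint blocks of consecutive integers. A block moved one step to the right loses one element and gains one, so the size of its intersection with $D_2$ changes by at most $1$. Hence $|R(m+1)-R(m)|\le k+1$ for all $m$. This proves (2).
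\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
Fix $A_i=\left(\begin{smallmatrix}p&q\\ r&s\end{smallmatrix}\right)$ and drop the index $i$. Its row sums are $(\delta\pm\gamma)/2$. So part (1) of the lemma says that
\[
\delta-|\gamma|\ge2b-4k>0,\qquad|\gamma|\le k .
\]
The identity $|y+z|+|y-z|=2\max\{|y|,|z|\}$ and part (2) give
\begin{align*}
|\alpha|+|\gamma|&=2\max\{|p-r|,|q-s|\}\le2k+2,\\
|\alpha|+|\beta|&=2\max\{|p-q|,|r-s|\}\le2\max\{p+q,\,r+s\}=\delta+|\gamma| .
\end{align*}
Add these two lines and $3|\gamma|\le3k$. Since $5k+2<2b-4k\le\delta-|\gamma|$, we obtain
\begin{equation}\label{eq:key}
2|\alpha|+|\beta|+4|\gamma|\le\delta+|\gamma|+5k+2<2\delta .
\end{equation}
In particular $2|\gamma|<\delta$. With $\phi(x)=x/2$, we therefore have $\phi\circ f=F\circ\phi$ and $g=G\circ\phi$ for the series
\[
F(w)=\frac{2\alpha w+\beta}{4\gamma w+2\delta}\in\W,\qquad
G(w)=\log\frac\delta2+\log\Big(1+\frac{2\gamma}\delta w\Big)\in\W .
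\]
By \eqref{eq:algebra} and \eqref{eq:key},
\[
\norm F\le\frac{2|\alpha|+|\beta|}{2\delta-4|\gamma|}<1 .
\]
So Proposition \ref{prop:core} applies. A product of non-negative matrices without zero rows is non-zero, and Theorem \ref{thm:KP} turns \eqref{eq:series} into the dimension formula.
\end{proof}

It remains to find a matrix of rank one in the other cases of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:degenerate}
Let $b\ge3$, $D_1=I\setminus\{\tau\}$ and $D_2=I\setminus\{u\}$. If $\tau\in\{0,b-1\}$ or $\tau+u\ne b-1$, then some $A_i$ has rank one.
\end{lemma}

\begin{proof}
No $A_i$ is zero, by Lemma \ref{lem:counting}. If $\tau=0$, the first column of $A_{b-1}$ vanishes. If $\tau=b-1$, the second column of $A_0$ vanishes.

Suppose then that $1\le\tau\le b-2$ and $\tau+u\ne b-1$. Let $\chi$ be the indicator function of $D_2$ on $\mathbb Z$. Since $R(m)=\sum_{d=0}^{b-1}\chi(m+d)-\chi(m+\tau)$, we have
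\[
R(m+1)-R(m)=\big[\chi(m+b)-\chi(m)\big]-\big[\chi(m+\tau+1)-\chi(m+\tau)\big].
\]
Take $m=u$ or $m=u-b$. The first bracket is then $0-0$. The second can be non-zero only if $m+\tau\in\{-1,u-1,u,b-1\}$. But $u+\tau$ is larger than $u$ and differs from $b-1$, while $u+\tau-b$ is smaller than $u-1$ and differs from $-1$. So the two rows of $A_u$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every digit is valid for Lebesgue measure. The first assertion follows from Theorem \ref{thm:thick} with $k=1$, and the second from Lemma \ref{lem:degenerate}.
\end{proof}

\begin{remark}\label{rem:five}
The conclusions of Theorem \ref{thm:thick} also hold when $b=5$ and each set omits one digit. If $\gamma=0$, then $2|\alpha|+|\beta|\le\delta+4<2\delta$, and the proof is unchanged. If $|\gamma|=1$, the row sums are $3$ and $4$, so $\delta=7$, $|\alpha|\le3$ and $G\in\W$. Put $\beta'=\beta\gamma$. From $|f(\pm1)|\le1$ we get $|\beta'+\alpha|\le8$ and $|\beta'-\alpha|\le6$. Since $F(w)=\frac\beta{14}+\frac{(7\alpha-\beta')w}{7(7+2\gamma w)}$,
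\[
70\norm F=5|\beta'|+2|7\alpha-\beta'|
=\max\big\{|3(\beta'+\alpha)+11\alpha|,\ |7(\beta'-\alpha)-7\alpha|\big\}\le63 .
\]
\end{remark}

\subsection{Evaluation of the series}

The bound \eqref{eq:columns} also controls truncation. Let $\Pi$ be the projection of $\W$ onto the span of $1,w,\dots,w^{N-1}$. Then $T_N=\Pi T\Pi$ is the upper left $N\times N$ block of $T$.

\begin{proposition}
In the setting of Proposition \ref{prop:core}, let $\mu$ be a product measure. For every $N\ge1$,
\[
\Big|\lambda-\sum_{n=0}^{N-1}(T_N^{\,n}a)_0\Big|\le\frac{2\norm a}{(1-\kappa)^2}\,\kappa^N .
\]
\end{proposition}

\begin{proof}
Let $S=T\Pi$. By \eqref{eq:columns}, $\norm S\le\kappa$ and $\norm{T-S}\le\kappa^N$. Hence
\[
\sum_{n\ge0}T^n-\sum_{n<N}S^n=(1-T)^{-1}(T-S)(1-S)^{-1}+\sum_{n\ge N}S^n
\]
has norm at most $2\kappa^N/(1-\kappa)^2$. Apply this operator to $a$ and take the constant term. Since $\Pi S^n=T_N^{\,n}$ for $n\ge1$, we have $(S^na)_0=(T_N^{\,n}a)_0$, and the claim follows from \eqref{eq:series}.
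\end{proof}

\begin{remark}
For fixed matrices, an error of at most $\varepsilon$ is thus reached with $N=O(\log(1/\varepsilon))$. In Theorems \ref{thm:thick} and \ref{thm:NAC} the coefficients of $F_i$ and $a$ are explicit. Forming $T_N$ takes $O(N)$ multiplications of polynomials of degree less than $N$, and the sum takes $N$ matrix--vector products. The total is $O\big((\log(1/\varepsilon))^3\big)$ arithmetic operations, as in \cite{A1}.
\end{remark}

\end{document}
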